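\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}[1]{\overline{#1}}

\title[H\"older Regularity for Stable Solutions]{An Elementary Proof of
Interior H\"older Regularity for Stable Solutions with Sign-Changing
Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Zhou, and Zou recently proved that stable classical solutions of
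$-\Delta u=f(u)$ satisfy interior H\"older estimates in dimensions $n\le9$
for every locally Lipschitz $f$, with no condition on its sign. We give a
short quantitative proof of their theorem, including the explicit exponents
for $n\le5$ and the bound in terms of $L^1$ data on an annulus. The main new
ingredient is a divergence identity for a vector field tangent to the level
sets of $|Du|^2/2+F(u)$, where $F'=f$. With it, the decay of the energy
follows by integration by parts. The proof needs no singular integrals,
mollification, compactness, or Michael--Simon inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\Omega\subseteq\RR^n$ be open and let $f:\RR\to\RR$ be locally
Lipschitz. A solution $u\in C^2(\Omega)$ of
\begin{equation}\label{eq:pde}
 -\Delta u=f(u)\qquad\text{in }\Omega
\end{equation}
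is \emph{stable} if
\begin{equation}\label{eq:stability}
 Q_u(\xi):=\int_\Omega\bigl(|D\xi|^2-f'_-(u)\xi^2\bigr)\ge0
 \qquad\text{for all }\xi\in C_c^\infty(\Omega),
\end{equation}
where $f'_-(t)=\liminf_{h\to0}(f(t+h)-f(t))/h$.

Regularity questions for such solutions go back to Crandall and Rabinowitz
\cite{CR}; the book \cite{Dupaigne} describes the classical theory. For
$n\ge10$ the function $-2\log|x|$ is an unbounded stable weak solution, so
boundedness can be expected only for $n\le9$. In that range Cabr\'e, Figalli,
Ros-Oton, and Serra \cite{CFRS} obtained an interior H\"older estimate for
every $f\ge0$. Cabr\'e \cite{CabreQuant,CabreFull} later found a quantitative
proof. Both arguments use that $u$ is superharmonic, and Cabr\'e
\cite{CabreECM,CabreFull} asked whether the sign of $f$ is really needed.

Interior bounds for arbitrary $f$ were proved by Cabr\'e and Capella
\cite{CabreCapella} for radial solutions, by Cabr\'e \cite{Cabre2010} for
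$n\le4$, and by Peng, Zhang, and Zhou \cite{PZZ} for $n\le5$. For $n\le9$,
Peng \cite{Peng} replaced $f\ge0$ by a linear lower bound. The question was
settled in October 2026 by Huang, Zhou, and Zou \cite{HZZ}. Theirs is the
only proof we know of for $6\le n\le9$. It represents terms involving $f(u)$
as divergences, applies the weak $(1,1)$ inequality for singular integrals
twice, mollifies $|Du|Du$, inverts the map $p\mapsto|p|p$ approximately, and
estimates the resulting commutator.

In this article we replace that part of the argument by two integrations by
parts. We also shorten the passage from energy bounds to $L^1$ bounds, which
in \cite{HZZ} rests on the Michael--Simon inequality on level sets.

\subsection{Main results}

We assume $n\ge2$ and write $B_r(y)$ for the open ball of center $y$ and
radius $r$, with $B_r=B_r(0)$. The letter $C$ stands for positive constants
that depend only on $n$. With $f^-=\max\{-f,0\}$, let
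\[
 \fD(u)=\|u\|_{L^1(B_1\setminus B_{3/4})}
       +\|f^-(u)\|_{L^1(B_1\setminus B_{3/4})}.
\]
The H\"older exponents are
\begin{equation}\label{eq:alpha}
 \alpha_2=\alpha_3=\frac12,\qquad \alpha_4=\sqrt2-1,\qquad
 \alpha_5=\sqrt3-\frac32,
\end{equation}
and, for $6\le n\le9$, the dimensional constant $\alpha_n\in(0,1)$ given by
\eqref{eq:alpha-high}. We prove the following result, which is
\cite[Thm.\,1.2]{HZZ}.

\begin{theorem}\label{thm:holder}
Let $2\le n\le9$ and let $f$ be locally Lipschitz. Every stable solution
$u\in C^2(B_1)$ of \eqref{eq:pde} in $B_1$ satisfies
\begin{equation}\label{eq:main1}
 [u]_{C^{0,\alpha_n}(\ol{B_{1/2}})}\le C\|Du\|_{L^2(B_{3/4})}
\end{equation}
and
\begin{equation}\label{eq:main2}
 \|u\|_{C^{0,\alpha_n}(\ol{B_{1/2}})}\le C\,\fD(u).
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{HZZ}, the exponent for $6\le n\le9$ is small and can be computed
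from the proof; we do not compare the two numerical values. The paper
\cite{HZZ} contains further results, such as Hessian, Morrey, and Liouville
theorems, which are not treated here.
\end{remark}

\subsection{Strategy of the proofs}

The theorem follows from a power decay of $E(R)=R^{2-n}\int_{B_R}|Du|^2$. Put
\[
 w=|Du|,\qquad z=x\cdot Du,\qquad \nu=\frac{Du}{w},\qquad s=x\cdot\nu,\qquad
 K=\frac{w^2}2+F(u),
\]
where $F'=f$. For $3\le n\le9$, testing stability with multiples of $z$ shows
that $E$ is almost increasing. It also produces a scale at which both $z$ and
$Q_u(z\eta)$ are small, $\eta$ being a cutoff. The difficulty is to deduce
that the energy drops below such a scale.

We first test stability with $|z|\eta$ plus a small multiple of $w$. This
shows that $wDs$ is small as well. We then introduce the vector field
\[
 J=(x\cdot DK)\,\nu-(\nu\cdot DK)\,x .
\]
By Lemma~\ref{lem:J}, up to errors that contain a factor $s$ or $Ds$,
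\[
 \dv\bigl(|x|^{2-n}J\bigr)=0,\qquad J\cdot DK=0,\qquad J\cdot Du=-w^3 .
\]
The second relation is exact, so $J$ can be multiplied by any function of $K$
at no cost. We multiply it by a bounded function $G(u,|K|)$ whose derivative
in $u$ is comparable to $1/w$ where $w$ is large. The divergence theorem then
bounds the integral of $|x|^{2-n}w^2$ over a long range of scales by two end
terms. These terms are bounded independently of the length of the range, so
the energy must become small. This is Proposition~\ref{prop:key}.

For \eqref{eq:main2}, we bound $\int|Du|^2$ by $\fD(u)\sup|u|$ using the
equation. Estimate \eqref{eq:main1} controls $\sup|u|$, and an absorption
argument finishes the proof.

Several ingredients come from earlier work. Identity \eqref{eq:SZ} is the
computation of Sternberg and Zumbrun \cite{SZ}. Identity \eqref{eq:dilation}
and Lemma~\ref{lem:radial} come from \cite[Lem.\,2.1]{CFRS}, with the
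truncated weight as in \cite{Peng}. The function $K$ is the classical
$P$-function; see \cite{Sperb,Modica}. From \cite{HZZ} we take the use of
$K$ and of the bound on $DK$ to control $F(u)$, the idea of making
$Q_u(z\eta)$ small by averaging over scales, the statement of
Lemma~\ref{lem:annulus}, and the rotation argument for $n\le5$. We reprove
all of these in the form we need. To our knowledge, the use of $J$, the proof
of Proposition~\ref{prop:key}, and the derivation of \eqref{eq:main2} from
\eqref{eq:main1} are new.

\subsection{Organization of the paper}

Section~\ref{sec2} contains the basic identities and the energy decay
estimate. Theorem~\ref{thm:holder} is deduced from them in Section~\ref{sec3}.

\section{Auxiliary results}\label{sec2}

\subsection{Basic identities and estimates}

Throughout, $u$ is a stable $C^2$ solution of \eqref{eq:pde}. The class of
such solutions is invariant under $u\mapsto au(y+Rx)+b$ for $a,R>0$, with a
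corresponding change of $f$. Since $f(u)$ is locally Lipschitz,
$u\in H^3_{\loc}$. The function $f'_-(u)$ is locally bounded, so
\eqref{eq:stability} holds for all compactly supported Lipschitz $\xi$.
Moreover, $D(f(u))=f'_-(u)Du$ almost everywhere. Indeed, both sides vanish
where $Du=0$, and in $\{Du\ne0\}$ the preimage of a null set under $u$ is
null. Hence $L=-\Delta-f'_-(u)$ satisfies
\begin{equation}\label{eq:linear}
 L\,\partial_iu=0,\qquad Lz=-2\Delta u .
\end{equation}
For $c\in C^1\cap H^2_{\loc}$ and $\eta\in C^{0,1}_c(\Omega)$, integration by
parts gives
\begin{equation}\label{eq:product}
 Q_u(c\eta)=\int c^2|D\eta|^2+\int\eta^2c\,Lc .
\end{equation}

We keep the notation $w,z,\nu,s,K$ of the introduction. The functions $\nu$
and $s$ are $C^1$ on the open set $U=\{w>0\}$, where we also set
\[
 \partial_\nu=\nu\cdot D,\qquad H=\dv\nu,\qquad
 \cA=w|D\nu|=\bigl(|D^2u|^2-|Dw|^2\bigr)^{1/2}.
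\]
Expressions involving $\nu,s,H,\cA$ are understood to be zero outside $U$. In
$U$ we have
\begin{equation}\label{eq:basic}
 z=ws,\qquad |s|\le|x|,\qquad w|H|\le C\cA,\qquad |wDs-Du|\le|x|\cA .
\end{equation}
In particular, $\cA$ and $w|Ds|$ are locally bounded in $\Omega$. Also,
$K\in C^1\cap H^2_{\loc}$, and $DK=D^2u\,Du+f(u)Du$ vanishes outside $U$.

The first lemma allows us to ignore the critical set when integrating by
parts.

\begin{lemma}\label{lem:div}
Let $V\in W^{1,1}_{\loc}(U;\RR^n)$ vanish outside a compact subset of
$\Omega$. If $|V|/w$ and $\dv V$ are bounded on $U$, then $\int_U\dv V=0$.
\end{lemma}

\begin{proof}
Let $\chi_\varepsilon=\min\{1,(w/\varepsilon-1)_+\}$. The field
$\chi_\varepsilon V$ has compact support in $U$, so its divergence has
integral zero. The term $V\cdot D\chi_\varepsilon$ is bounded uniformly in
$\varepsilon$ and vanishes outside $\{\varepsilon\le w\le2\varepsilon\}$.
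Let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

Next we recall the two standard ways of testing stability.

\begin{lemma}\label{lem:identities}
Let $h$ be locally Lipschitz in $U$ and vanish outside a compact subset of
$\Omega$. If $h$ and $w|Dh|$ are bounded, then
\begin{equation}\label{eq:SZ}
 0\le Q_u(wh)=\int\bigl(w^2|Dh|^2-\cA^2h^2\bigr).
\end{equation}
If $\eta\in C^{0,1}_c(\Omega)$ is radial, with radial derivative $\eta'$, then
\begin{equation}\label{eq:dilation}
 0\le Q_u(z\eta)=\int z^2\Bigl(\eta'^2+\frac{4\eta\eta'}{|x|}\Bigr)
 -\int w^2\bigl((n-2)\eta^2+x\cdot D(\eta^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $wh$, extended by zero outside $U$, is Lipschitz. By
\eqref{eq:linear}, $\dv(wDw)=|D^2u|^2-f'_-(u)w^2$. Therefore, in $U$,
\[
 |D(wh)|^2-f'_-(u)w^2h^2=w^2|Dh|^2-\cA^2h^2+\dv(h^2wDw),
\]
and Lemma~\ref{lem:div} gives \eqref{eq:SZ}. For \eqref{eq:dilation}, take
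$c=z$ in \eqref{eq:product}, write
\[
 zLz=-2z\Delta u=-(n-2)w^2-\dv(2zDu-w^2x),
\]
and integrate by parts.
\end{proof}

Together, these identities control the energy in a ball by the energy in a
surrounding annulus.

\begin{lemma}\label{lem:annulus}
If $n\ge2$, $0<a<b<1$, and $\ol{B_b}\subset\Omega$, then
\[
 \int_{B_a}w^2\le\frac{10}{(b-a)^2}\int_{B_b\setminus B_a}w^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be $1$ on $B_a$, $0$ outside $B_b$, and affine in $|x|$ in
between. Put $T=\int w^2|D\eta|^2$. Then $\int\cA^2\eta^2\le T$ by
\eqref{eq:SZ}, and $Q_u(z\eta)\le3T$ by \eqref{eq:dilation}. Identity
\eqref{eq:SZ} with $h=s\eta$ gives
\[
 \int_{B_a}w^2|Ds|^2\le Q_u(z\eta)+\int\cA^2s^2\eta^2\le4T .
\]
By \eqref{eq:basic}, $w^2\le2w^2|Ds|^2+2\cA^2$ in $B_a$, and the claim
follows.
\end{proof}

The following pointwise identities are the basis of our proof. They use the
equation but not stability.

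\begin{lemma}\label{lem:J}
Let $J=(x\cdot DK)\nu-(\partial_\nu K)x\in H^1_{\loc}(U;\RR^n)$. Almost
everywhere in $U$,
\begin{gather}
 |DK|\le Cw\cA,\label{eq:DK}\\
 J\cdot DK=0,\qquad J\cdot\nu=w^2(\partial_\nu s-1),\qquad
 J\cdot x=s\,x\cdot DK-|x|^2\partial_\nu K,\label{eq:Jdot}\\
 \dv J=-(n-2)\partial_\nu K-Ds\cdot DK-s\,\frac{|DK|^2}{w^2}.\label{eq:divJ}
\end{gather}
\end{lemma}

\begin{proof}
We have $DK=wDw+f(u)w\nu$. The equation reads $\partial_\nu w+wH=-f(u)$, and
the field $w\nu=Du$ is curl-free. These two facts give, respectively,
\begin{equation}\label{eq:K}
 \partial_\nu K=-w^2H,\qquad
 \nu_j\partial_iK-\nu_i\partial_jK=w^2(\partial_j\nu_i-\partial_i\nu_j).
\end{equation}
Contracting the second relation with $\nu_j$ yields
$DK=w^2(\partial_\nu\nu-H\nu)$, which proves \eqref{eq:DK}. Contracting it
with $x_j$, and using $\sum_jx_j\partial_i\nu_j=\partial_is-\nu_i$, yields
\begin{equation}\label{eq:star}
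 w^2\bigl(\nu+(x\cdot D)\nu\bigr)+(x\cdot DK)\nu=w^2Ds+s\,DK .
\end{equation}
The scalar product of \eqref{eq:star} with $\nu$ is the middle identity in
\eqref{eq:Jdot}. The other two follow from the definition of $J$.

Now $J_i=\sum_j(x_j\nu_i-x_i\nu_j)\partial_jK$. The matrix in parentheses is
antisymmetric, so the second derivatives of $K$ cancel in $\dv J$, and
\[
 \dv J=\bigl(Hx-(n-1)\nu-(x\cdot D)\nu\bigr)\cdot DK .
\]
Taking the scalar product of \eqref{eq:star} with $DK/w^2$ and using
$\partial_\nu K=-w^2H$, we get
\[
 \bigl(\nu+(x\cdot D)\nu-Hx\bigr)\cdot DK=Ds\cdot DK+s\,\frac{|DK|^2}{w^2}.
\]
The last two displays give \eqref{eq:divJ}.
\end{proof}

\subsection{Energy decay estimates}

Recall that $E(R)=R^{2-n}\int_{B_R}w^2$. The restriction $n\le9$ enters
through the next lemma.

\begin{lemma}\label{lem:radial}
Let $3\le n\le9$ and $\ol{B_R}\subset\Omega$. There is $C_0=C_0(n)$ such that
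\[
 \sup_{0<r\le R}E(r)+\int_{B_{R/2}}|x|^{-n}z^2\le C_0E(R).
\]
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Fix a radial $\zeta\in C_c^\infty(B_1)$ equal to one
on $B_{1/2}$. For $r\le1/2$, take $\eta=\max\{|x|,r\}^{1-n/2}\zeta$ in
\eqref{eq:dilation}. The coefficient of $w^2$ vanishes in
$B_{1/2}\setminus B_r$, and we obtain
\[
 (n-2)E(r)+\frac{(n-2)(10-n)}4\int_{B_{1/2}\setminus B_r}|x|^{-n}z^2
 \le CE(1).
\]
For $1/2\le r\le1$, clearly $E(r)\le CE(1)$.
\end{proof}

The explicit exponents \eqref{eq:alpha} come from the rotation argument of
\cite[Lem.\,2.9]{HZZ}, which we give in a shortened form.

\begin{lemma}\label{lem:rotation}
Let $2\le n\le5$ and $\ol{B_1}\subset\Omega$. Then
$E(r)\le Cr^{2\alpha_n}E(1)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Assume first that $n\ge3$, and put $a=\sqrt{n-2}$, so that
$2a=n-2+2\alpha_n$. Let $W=x\wedge Du$, with components
$W_{ij}=x_i\partial_ju-x_j\partial_iu$ for $i<j$. Since $LW_{ij}=0$,
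\eqref{eq:product} and stability give
\[
 \int\eta^2\bigl(|DW|^2-|D|W||^2\bigr)
 =\sum_{i<j}Q_u(W_{ij}\eta)-Q_u(|W|\eta)\le\int|W|^2|D\eta|^2 .
\]
At a point where $W\ne0$, let $\tau$ be the unit vector in the plane of $x$
and $Du$ with $\tau\perp x$ and $\tau\cdot Du=|W|/|x|$. Let $e$ be any of
$n-2$ orthonormal vectors perpendicular to this plane. The unit bivector
$e\wedge\tau$ is orthogonal to $W$, and the component of
$\partial_eW=e\wedge Du+x\wedge\partial_eDu$ along it is $\tau\cdot Du$.
Hence $|DW|^2-|D|W||^2\ge a^2|W|^2/|x|^2$ almost everywhere, and
\[
 a^2\int\frac{|W|^2}{|x|^2}\,\eta^2\le\int|W|^2|D\eta|^2 .
\]
Take $\eta=\max\{|x|,2r\}^{-a}\zeta$, where $r\le1/8$ and
$\zeta\in C_c^\infty(B_{1/2})$ equals one on $B_{1/4}$. The integrals over
$B_{1/4}\setminus B_{2r}$ cancel, so
$\int_{B_{2r}}|W|^2\le Cr^{2a+2}\int_{B_{1/2}}w^2$. The same argument with
center $y$ gives
\[
 \int_{B_r}|(x-y)\wedge Du|^2\le Cr^{2a+2}\int_{B_1}w^2
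 \qquad\text{whenever }|y|\le r .
\]
Use this for $y=0$ and $y=re_i$, and subtract. Since
$\sum_i|e_i\wedge Du|^2=(n-1)w^2$, we get
$\int_{B_r}w^2\le Cr^{2a}\int_{B_1}w^2$. For $r>1/8$ this bound is trivial.

If $n=2$, regard $u$ as a function of three variables. It is still stable, by
Fubini's theorem, and the case $n=3$ gives
$r\int_{B_{r/2}}w^2\le Cr^2\int_{B_1}w^2$.
\end{proof}

We now come to the main step. Fix once and for all a radial function
$\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The point
of the next proposition is that its constant does not depend on $\rho$.

\begin{proposition}\label{prop:key}
Let $n\ge3$, $0<\rho<1$, and $B_4\subseteq\Omega$. Suppose that
\[
 E(R)\le1\quad\text{for }0<R\le4,\qquad
 \int_{B_1}z^2+Q_u(z\eta)\le\rho^{4n+4}.
\]
Then
\[
 \int_\rho^1E(R)\,\frac{dR}R\le C_1
\]
for a constant $C_1=C_1(n)$.
\end{proposition}

\begin{proof}
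Put $\delta=\rho^{n+1}$. By \eqref{eq:SZ} with $h$ a cutoff between $B_R$ and
$B_{2R}$,
\begin{equation}\label{eq:A}
 R^{4-n}\int_{B_R}\cA^2\le C\qquad(0<R\le1).
\end{equation}
Subtract a constant from $u$, and then choose the primitive $F$, so that $u$
and $K$ have mean zero on $B_1$. Set
\[
 \Phi(t)=1+t^2+|F(t)|.
\]
Poincar\'e's inequality, \eqref{eq:DK}, and \eqref{eq:A} give
$\int_{B_1}(u^2+|K|)\le C$. Since $|F(u)|\le|K|+w^2/2$, it follows that
$\int_{B_1}\Phi(u)\le C$.

\medskip
\emph{Step 1. The error terms are small.} We claim that
\begin{equation}\label{eq:error}
 \int_{B_1}\mathcal R\le C\delta,\qquad\text{where}\quad
 \mathcal R=(w+\cA+|u|)\bigl(w|Ds|+|z|\bigr)+\cA^2|s| .
\end{equation}
Identity \eqref{eq:SZ} with $h=s\eta$ reads
\begin{equation}\label{eq:seta}
 \int w^2|D(s\eta)|^2-\int\cA^2s^2\eta^2=Q_u(z\eta)\le\delta^4 .
\end{equation}
Fix $\chi\in C_c^\infty(B_3)$ equal to one on $B_2$, and apply \eqref{eq:SZ}
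with $h=|s|\eta+\delta^2\chi$. The gradients of the two summands have
disjoint supports, so
\[
 0\le Q_u(z\eta)+\delta^4\int w^2|D\chi|^2-2\delta^2\int\cA^2|s|\eta .
\]
Thus $\int\cA^2|s|\eta\le C\delta^2$. Since $|s|\eta\le2$, \eqref{eq:seta}
now gives $\int_{B_1}w^2|Ds|^2\le C\delta^2$. The functions $w$, $\cA$, and
$u$ are bounded in $L^2(B_1)$, so \eqref{eq:error} follows from the
Cauchy--Schwarz inequality.

\medskip
\emph{Step 2. The averages of $\Phi(u)$ stay bounded.} We claim that
\begin{equation}\label{eq:Phi}
 R^{-n}\int_{B_R}\Phi(u)\le C\qquad(\rho\le R\le1).
\end{equation}
Let $\phi=(\max\{|x|,R\}^{-n}-1)_+$. Then $\phi+|D\phi|\le C/\delta$ and
$\dv(\phi x)=n(R^{-n}\one_{B_R}-\one_{B_1})$. The gradient of $|F(u)|$ is
almost everywhere a multiple of $Du$. Hence
\[
 nR^{-n}\int_{B_R}\Phi(u)-n\int_{B_1}\Phi(u)
 =-\int\phi\,x\cdot D\bigl(\Phi(u)\bigr)
 =-\int\phi\bigl(2uz+s\,\partial_\nu|F(u)|\bigr).
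\]
Write $|F(u)|=|K|+\Psi$, where $\Psi$ is locally Lipschitz and
$|\Psi|\le w^2/2$. Lemma~\ref{lem:div}, applied to $\Psi\phi s\nu$, gives
\[
 \int\phi s\,\partial_\nu|F(u)|
 =\int\phi s\,\partial_\nu|K|
 -\int\Psi\bigl(\phi\,\partial_\nu s+\phi sH+s\,\partial_\nu\phi\bigr).
\]
By \eqref{eq:basic} and \eqref{eq:DK}, each of $|uz|$, $|s||DK|$, $w^2|Ds|$,
$w^2|sH|$, and $w^2|s|$ is at most $C\mathcal R$. All these integrals are
therefore bounded by $C\delta^{-1}\int_{B_1}\mathcal R\le C$, which proves
\eqref{eq:Phi}.

\medskip
\emph{Step 3. The test function.} Define
\[
 G(t,k)=\int_0^t\frac{k\,d\tau}{(k+\Phi(\tau))^{3/2}}\quad(t\in\RR,\ k\ge0),
 \qquad g=G(u,|K|),\qquad \lambda=w\,\partial_tG(u,|K|).
\]
The function $G$ is $C^1$, so $g$ is locally Lipschitz. We claim that
\begin{equation}\label{eq:G}
 |g|\le1,\qquad |g|w\le2\,\Phi(u)^{1/2},\qquad 0\le\lambda\le\sqrt2,\qquad
 w^2\le4\lambda w^2+4\Phi(u).
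\end{equation}
Since $\Phi(\tau)\ge\tau^2$, we have $|G(t,k)|\le|t|(k+t^2)^{-1/2}$ for
$k>0$, while $G(t,0)=0$. Thus $|g|\le1$ and $|g||K|^{1/2}\le|u|$. Together
with $w^2\le2|K|+2|F(u)|$, this gives the first three bounds. The last bound
is trivial where $w^2<4\Phi(u)$. Where $w^2\ge4\Phi(u)$, we have $K\ge w^2/4$
and $|K|+\Phi(u)\le w^2$, so that $\lambda\ge1/4$.

\medskip
\emph{Step 4. Conclusion.} Let
\begin{equation}\label{eq:psi}
 \psi=\bigl(\max\{|x|,\rho\}^{2-n}-1\bigr)_+
     =(n-2)\int_\rho^1R^{1-n}\one_{B_R}\,dR .
\end{equation}
Then $\psi+|D\psi|\le C/\delta$ and
$(n-2)\psi+x\cdot D\psi=(n-2)(\rho^{2-n}\one_{B_\rho}-\one_{B_1})$. By
\eqref{eq:Jdot} and \eqref{eq:divJ},
\[
 \dv(\psi J)=-\bigl((n-2)\psi+x\cdot D\psi\bigr)\partial_\nu K
 -\psi\Bigl(Ds\cdot DK+s\,\frac{|DK|^2}{w^2}\Bigr)+s\,D\psi\cdot DK .
\]
In view of \eqref{eq:DK}, this implies
\begin{equation}\label{eq:divpsiJ}
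 |\dv(\psi J)|\le C\bigl(\rho^{2-n}\one_{B_\rho}+\one_{B_1}\bigr)w\cA
 +C\delta^{-1}\mathcal R\,\one_{B_1}.
\end{equation}
Because $J\cdot DK=0$, only the dependence of $g$ on $u$ contributes to
$J\cdot Dg$. By \eqref{eq:Jdot},
\[
 J\cdot Dg=\lambda\,J\cdot\nu=\lambda w^2(\partial_\nu s-1).
\]
Since $|J|\le C|x|w\cA$, Lemma~\ref{lem:div} applies to $g\psi J$ and gives
\[
 \int\psi\lambda w^2=\int\psi\lambda w^2\,\partial_\nu s+\int g\,\dv(\psi J).
\]
We estimate the right-hand side by \eqref{eq:G} and \eqref{eq:divpsiJ}, and
then use \eqref{eq:error}, \eqref{eq:A}, and \eqref{eq:Phi}:
\[
 \int\psi\lambda w^2\le\frac C\delta\int_{B_1}\mathcal R
 +C\sum_{R\in\{\rho,1\}}\Bigl(R^{4-n}\int_{B_R}\cA^2\Bigr)^{1/2}
 \Bigl(R^{-n}\int_{B_R}\Phi(u)\Bigr)^{1/2}\le C .
\]
By \eqref{eq:psi} and \eqref{eq:Phi}, we also have
$\int\psi\,\Phi(u)\le C\int_\rho^1R\,dR\le C$. The last bound in \eqref{eq:G}
now yields
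\[
 (n-2)\int_\rho^1E(R)\,\frac{dR}R=\int\psi w^2
 \le4\int\psi\lambda w^2+4\int\psi\,\Phi(u)\le C .\qedhere
\]
\end{proof}

It remains to find a scale at which Proposition~\ref{prop:key} applies.

\begin{proposition}\label{prop:decay}
Let $2\le n\le9$ and $\ol{B_R(y)}\subset\Omega$. Then
\[
 \int_{B_r(y)}|Du|^2\le C\Bigl(\frac rR\Bigr)^{n-2+2\alpha_n}
 \int_{B_R(y)}|Du|^2\qquad(0<r\le R).
\]
\end{proposition}

\begin{proof}
We may take $B_R(y)=B_1$ and, by Lemma~\ref{lem:rotation}, $6\le n\le9$. Let
$M(t)=\sup_{0<r\le t}E(r)$. By Lemma~\ref{lem:radial}, $M(t)\le C_0E(t)$ for
$t\le1$. It suffices to find $\vartheta=\vartheta(n)\in(0,1/4)$ such that
\begin{equation}\label{eq:contraction}
 M(\vartheta)\le\tfrac12M(1).
\end{equation}
Indeed, rescaling and iterating \eqref{eq:contraction} gives
$E(r)\le2r^{2\alpha_n}M(1)\le Cr^{2\alpha_n}E(1)$, with
\begin{equation}\label{eq:alpha-high}
 \alpha_n=\frac{\log2}{2\log(1/\vartheta)}.
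\end{equation}

To prove \eqref{eq:contraction}, normalize $M(1)=1$, the case $M(1)=0$ being
trivial. For $0<t\le1/4$, put $\eta_t=\eta(\cdot/t)$ and
\[
 \widetilde E(t)=t^{2-n}\int w^2\eta_t^2,\qquad
 q(t)=t^{-n}\int_{B_t}z^2+t^{2-n}Q_u(z\eta_t)\ge0 .
\]
Differentiation gives
$t\widetilde E'(t)=-t^{2-n}\int w^2\bigl((n-2)\eta_t^2+x\cdot D(\eta_t^2)\bigr)$.
Comparing with \eqref{eq:dilation}, we find
\[
 q(t)\le t\widetilde E'(t)+Ct^{-n}\int_{B_{2t}}z^2 .
\]
Since $\widetilde E\ge0$, Fubini's theorem and Lemma~\ref{lem:radial} give
\[
 \int_0^{1/4}q(t)\,\frac{dt}t
 \le\widetilde E(1/4)+C\int_{B_{1/2}}|x|^{-n}z^2\le C_2,
\]
with $C_2=C_2(n)$. Set
\[
 \rho=e^{-2C_0C_1},\qquad
 \theta=\tfrac14\exp\bigl(-2C_2\rho^{-4n-4}\bigr),\qquad
 \vartheta=\rho\theta .
\]
Then $q(t)\le\rho^{4n+4}$ for some $t\in(\theta,1/4)$. For this $t$, the
function $u(t\,\cdot)$ satisfies the hypotheses of
Proposition~\ref{prop:key}. Since $M(\vartheta)\le C_0E(r)$ for
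$\rho t\le r\le t$, we conclude that
\[
 M(\vartheta)\log\frac1\rho\le C_0\int_{\rho t}^tE(r)\,\frac{dr}r\le C_0C_1 .
\]
By the choice of $\rho$, this is \eqref{eq:contraction}.
\end{proof}

\section{Interior H\"older regularity}\label{sec3}

We use Morrey's theorem in the following form \cite[Thm.\,7.19]{GT}. Let
$0<\alpha\le1$ and $v\in W^{1,1}(\Omega')$, and suppose that
$\int_{B_r(y)}|Dv|\le\Lambda r^{n-1+\alpha}$ for all balls
$B_r(y)\subseteq\Omega'$. Then
$\osc_{B_r(y)}v\le C(n,\alpha)\Lambda r^\alpha$ for all such balls.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For every ball $B_r(y)\subseteq B_{5/8}$ we have
\[
 \int_{B_r(y)}|Du|\le Cr^{n-1+\alpha_n}\|Du\|_{L^2(B_{3/4})}.
\]
For $r\le1/8$ this follows from Proposition~\ref{prop:decay} on $B_{1/8}(y)$
and the Cauchy--Schwarz inequality, and for $r>1/8$ from the latter alone.
Morrey's theorem gives \eqref{eq:main1}. After rescaling, it follows that
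\begin{equation}\label{eq:osc}
 \osc_{B_{d/2}(y)}u\le Cd^{1-n/2}\|Du\|_{L^2(B_d(y))}
 \qquad\text{whenever }B_d(y)\subseteq B_1 .
\end{equation}

We turn to \eqref{eq:main2}. Assume that $\fD=\fD(u)$ is finite, and put
$X(r)=\|Du\|_{L^2(B_r)}$. Integrating the identity
$|f(u)|=-\Delta u+2f^-(u)$ against a fixed cutoff supported in
$B_1\setminus\ol{B_{3/4}}$, we get
\begin{equation}\label{eq:f}
 \int_{B_{9/10}\setminus B_{4/5}}|f(u)|\le C\fD .
\end{equation}
Let $4/5\le a<b\le9/10$, $d=(b-a)/4$, and $S=B_{a+3d}\setminus\ol{B_a}$. For
$y\in S$, the ball $B_d(y)$ lies in $B_b\setminus B_{3/4}$. Comparing $u(y)$
with the mean of $u$ over $B_{d/2}(y)$ and using \eqref{eq:osc}, we obtain
\[
 \sup_S|u|\le Cd^{-n}\bigl(\fD+X(b)\bigr).
\]
Choose $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$, $\chi=1$ on
$B_{a+2d}\setminus B_{a+d}$, and $|\Delta\chi|\le Cd^{-2}$. By
Lemma~\ref{lem:annulus}, the equation, and \eqref{eq:f},
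\begin{align*}
 X(a)^2&\le\frac{10}{d^2}\int\chi|Du|^2
 =\frac{10}{d^2}\int\Bigl(\chi uf(u)+\frac12u^2\Delta\chi\Bigr)\\
 &\le Cd^{-4}\,\fD\sup_S|u|\le Cd^{-n-4}\,\fD\bigl(\fD+X(b)\bigr).
\end{align*}
By Young's inequality,
\[
 X(a)\le\tfrac12X(b)+C(b-a)^{-n-4}\fD .
\]
We iterate this along $a_j=(9-\tau^j)/10$, where $\tau^{n+4}=3/4$, and find
\[
 X(4/5)\le2^{-k}X(9/10)+C\fD\sum_{j<k}(2/3)^j\qquad(k\ge1).
\]
Since $X(9/10)$ is finite, $X(4/5)\le C\fD$. By \eqref{eq:main1}, the
H\"older seminorm of $u$ on $\ol{B_{1/2}}$ is at most $C\fD$. Finally,
\eqref{eq:osc} along chains of balls with $d=1/50$ gives
$\osc_{B_{7/9}}u\le C\fD$. The mean of $|u|$ over $B_{7/9}\setminus B_{3/4}$
is at most $C\fD$, so $|u|\le C\fD$ in $B_{7/9}$. This proves
\eqref{eq:main2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cabre2010}
X.~Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up
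to dimension $4$}, Comm. Pure Appl. Math. \textbf{63} (2010), 1362--1380.

\bibitem{CabreECM}
X.~Cabr\'e, \emph{Regularity of stable solutions to reaction-diffusion
elliptic equations}, European Congress of Mathematics, EMS Press, 2023;
arXiv:2112.08277.

\bibitem{CabreQuant}
X.~Cabr\'e, \emph{A quantitative proof of the H\"older regularity of stable
solutions to semilinear elliptic equations}, arXiv:2211.13033.

\bibitem{CabreFull}
X.~Cabr\'e, \emph{H\"older regularity of stable solutions to elliptic
equations up to $\RR^9$: full quantitative proofs}, arXiv:2205.11352.

\bibitem{CabreCapella}
X.~Cabr\'e and A.~Capella, \emph{Regularity of radial minimizers and extremal
solutions of semilinear elliptic equations}, J. Funct. Anal. \textbf{238}
(2006), 709--733.

\bibitem{CFRS}
X.~Cabr\'e, A.~Figalli, X.~Ros-Oton, and J.~Serra, \emph{Stable solutions to
semilinear elliptic equations are smooth up to dimension $9$}, Acta Math.
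\textbf{224} (2020), 187--252.

\bibitem{CR}
M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Some continuation and variational
methods for positive solutions of nonlinear elliptic eigenvalue problems},
Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

\bibitem{Dupaigne}
L.~Dupaigne, \emph{Stable Solutions of Elliptic Partial Differential
Equations}, Chapman \& Hall/CRC, 2011.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{HZZ}
L.-H.~Huang, Y.~Zhou, and W.~Zou, \emph{Interior regularity for stable
solutions of semilinear elliptic equations with sign-changing
nonlinearities}, arXiv:2610.21641.

\bibitem{Modica}
L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear
Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Peng}
F.~Peng, \emph{The boundedness of stable solutions to semilinear elliptic
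equations with linear lower bound on nonlinearities}, arXiv:2303.05310.

\bibitem{PZZ}
F.~Peng, Y.~R.-Y.~Zhang, and Y.~Zhou, \emph{Interior H\"older regularity for
stable solutions to semilinear elliptic equations up to dimension $5$},
arXiv:2204.06345.

\bibitem{Sperb}
R.~Sperb, \emph{Maximum Principles and Their Applications}, Academic Press,
1981.

\bibitem{SZ}
P.~Sternberg and K.~Zumbrun, \emph{Connectivity of phase boundaries in
strictly convex domains}, Arch. Rational Mech. Anal. \textbf{141} (1998),
375--400.

\end{thebibliography}

\end{document}
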